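\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
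\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1. #2.}\ }

\title{A short proof of the quasi-projectivity of period images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakker, Brunebarbe and Tsimerman proved Griffiths' conjecture that the closure of the image of a period map is a quasi-projective variety, and showed that the Griffiths bundle is ample on it. We give a proof that obtains algebraicity and ampleness together, by one induction over infinitesimal thickenings of period images. The positivity of the Griffiths bundle produces affine charts of the image directly, so that neither o-minimality nor Artin's algebraization theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

Fix a lattice $V_\Z$ with a bilinear form $Q$. Let $\Omega$ be a period domain of pure Hodge structures of weight $w$ on $V_\Z$ polarized by $Q$, or a Mumford--Tate subdomain of one, and let $\Gamma$ be an arithmetic lattice in the generic Mumford--Tate group, acting on $\Omega$. After passing to a commensurable lattice and rescaling $Q$ we have $\Gamma\subset\Aut(V_\Z,Q)$, and this is all we use about $\Gamma$. A \emph{period map} on a reduced algebraic space $X$ is a holomorphic map $\phi:X^\an\to\Gamma\backslash\Omega$ that has local lifts to $\Omega$ and is Griffiths transverse at the smooth points of $X$. The \emph{Griffiths bundle} $L=\bigotimes_p\det F^p$ is a $\Q$-line bundle on $\Gamma\backslash\Omega$.

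Although $\Gamma\backslash\Omega$ is usually not algebraic, Griffiths \cite{G1} conjectured that the closure of the image of $\phi$ is quasi-projective. Bakker, Brunebarbe and Tsimerman settled the conjecture in the following form.

\begin{thm}[{\cite[Theorem 1.1]{BBT}}]\label{main}
For every period map $\phi:X^\an\to\Gamma\backslash\Omega$ on a reduced separated algebraic space $X$ of finite type over $\C$, the following hold.
\begin{enumerate}
\item There are a reduced algebraic space $Y$ of finite type, a dominant morphism $f:X\to Y$, and a closed analytic immersion $\iota:Y^\an\to\Gamma\backslash\Omega$ with $\phi=\iota\circ f^\an$. The triple $(Y,f,\iota)$ is unique up to a unique isomorphism.
\item A positive power of $\iota^*L$ is the analytification of an ample line bundle on $Y$. Hence $Y$ is a quasi-projective variety.
\end{enumerate}
\end{thm}

Our aim is to give a simpler proof. The original proof, and the recent one of Liu and Shen \cite{LS}, have two stages. First the image is algebraized, by applying Artin's theorem on formal modifications \cite{Artin} to a resolution. For this one must algebraize the thickenings of a singular center, which calls for a GAGA theorem for subsheaves on non-proper spaces and an analysis of square-zero extensions. Then the Griffiths bundle is algebraized on the image, and a second induction shows that it is ample. Our observation is that the second induction, run on suitable non-reduced spaces, does the work of the first stage as well.

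Suppose that $\Gamma$ is neat. A period map $\phi$ on a smooth variety $X$ extends tautologically to a submersion $\Phi$, from a neighborhood of $X$ in the flag bundle of the variation to a manifold $M\supset\Gamma\backslash\Omega$. When $\phi$ is proper, we call the restriction of $\Phi$ to a closed subscheme supported in $X$ a \emph{thickened period map}. The statement we prove by induction is this:

\begin{thm}\label{introthick}
Let $f:T^\an\to M$ be a thickened period map. Its image is the analytification of a scheme $Y$, the map $T\to Y$ is algebraic, and $Y$ is covered by affine open sets $\{s\neq0\}$, where the $s$ are sections of powers of $L$ whose Hodge norms tend to zero at infinity.
\end{thm}

The argument runs as follows. A transversal slice in the flag bundle lets us replace $T$ by a model on which $f$ is an isomorphism outside a smaller period image $Z$. By induction the theorem holds for all thickenings of $f^{-1}(Z)$, and Fujita's vanishing theorem extends sections and functions from these thickenings to the model. An elementary criterion (Proposition \ref{affine}) shows that the locus where an extended section is nonzero has affine algebraic image. It also gives a uniform bound on the conductor, so that the sections extended from a large enough thickening descend to $Y$.

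From Hodge theory we use the classical results collected in Theorem \ref{classical}, and the theorem of Cattani--Deligne--Kaplan \cite{CDK}. The latter serves only to show that the set $\{(x,x'):\phi(x)=\phi'(x')\}$ is algebraic for any two period maps. This fact is itself a consequence of Theorem \ref{main}. It does not formally imply the theorem, as is shown in \cite[Example 4.13]{BBT}.

\subsection{Previous results}

Griffiths \cite{G2} treated compact images. Sommese treated images with isolated singularities \cite{Som1}, and constructed a quasi-projective modification of any period image \cite{Som2}; Lemma \ref{generic} is a form of his result. The proof of the general case in \cite{BBT} rests on the definability of period maps \cite{BKT} and on a theory of definable coherent sheaves developed for the purpose. From \cite{BBT} we take the idea of an induction that allows non-reduced sources. We also take the method of \cite[\S5]{BBT}, where sections vanishing at the boundary are extended by Fujita vanishing and descended through the conductor, on a space already known to be algebraic.

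The closest work is that of Liu and Shen \cite{LS}, who first proved Theorem \ref{main} without o-minimality. They start from \cite{CDK}, as do Green--Griffiths--Laza--Robles \cite{GGLR}, and they algebraize thickenings of a \emph{smooth} center using infinitesimal parallel transport and a transversal slice in the flag bundle. Our Lemmas \ref{relation}, \ref{slice}, \ref{flat} and \ref{compare} are versions of \cite[Lemma 2.3, Lemma 3.1, Proposition 3.2]{LS}, and we claim no novelty for them. The rest of their proof recovers coherent submodules and square-zero subrings along singular centers, applies Artin's theorem, identifies the local rings of the contraction, algebraizes the Hodge bundles, and applies an ampleness criterion. Proposition \ref{affine} and the induction in \S\ref{sectinduction} replace all of these steps.

Ample extensions of $L$ to compactifications are constructed in \cite{BFMT} and, for normal varieties and without o-minimality, by Hu--Liu--Shen \cite{HLS}. The latter also lift sections from non-reduced divisors and glue them across a conductor. We do not need these deeper results. Finally, the first step in the proof of Proposition \ref{affine} is in the spirit of Goodman--Hartshorne \cite{GH}, and the last is an affine pinching in the sense of Ferrand \cite{Ferrand}. No result of the papers \cite{BBT,BKT,LS,BFMT,HLS} is used in the proofs below.

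\subsection{Outline}
Section \ref{sectimages} contains the affine criterion and involves no Hodge theory. Thickened period maps are introduced in \S\ref{sectthick}. In \S\ref{sectproof} we prove Theorem \ref{introthick} (see Theorem \ref{induction}) and deduce Theorem \ref{main}.

\subsection{Notation}
Schemes and algebraic spaces are separated and of finite type over $\C$. Analytic spaces are Hausdorff and need not be reduced. We write $|Y|$ for the underlying set of an analytic space $Y$, and $Y_s$ for the locus where a section $s$ of a line bundle is nonzero. A morphism $p:T'\to T$ is \emph{dominant} if $\O_T\to p_*\O_{T'}$ is injective. The \emph{image} of a proper holomorphic map $f:T^\an\to M$ is the closed subspace defined by the kernel of $\O_M\to f_*\O_{T^\an}$, which is coherent by Grauert's theorem.

We freely use resolution of singularities and the following comparison theorems \cite[XII]{SGA1}. Analytification of coherent sheaves is exact and faithful, and commutes with proper direct images. Properness, separatedness and being an isomorphism can be tested analytically. A constructible set has the same closure in the two topologies. Finite covering spaces, and maps between them, are algebraic. In particular a holomorphic map with algebraic graph is algebraic.

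\section{Algebraic images}\label{sectimages}

Here we give a criterion for the image of a proper holomorphic map on a scheme to be an affine scheme.

\subsection{Sections on non-reduced schemes}

\begin{lemma}\label{sections}
Let $T$ be a scheme.
\begin{enumerate}
\item Let $p:T'\to T$ be proper and dominant. A holomorphic section of an algebraic vector bundle on $T$ is algebraic if its pullback to $T'$ is.
\item Every Zariski closed subset of $T$ is the support of a closed subscheme $W$ with the following two properties. A local holomorphic function on $T$ is zero if it is zero off $W$ and on $W$. A holomorphic section of an algebraic vector bundle on a Zariski open subset of $T$ is algebraic if it is algebraic off $W$ and on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call the bundle $\cE$. The pullback is an algebraic section of $p_*p^*\cE$. Its class in the coherent sheaf $p_*p^*\cE/\cE$ vanishes analytically, so it vanishes.

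(2) Let $I$ be the ideal of the subset, $J\subset\O_T$ the ideal of sections supported on it, and $T'$ the subscheme defined by $J$. By Artin--Rees, $J\cap I^k=0$ for some $k$; let $W$ be defined by $I^k$. Then $T'\sqcup W\to T$ is finite and dominant. In view of (1), it is enough to show that a section $h$ on $T'$ which is zero (resp.\ algebraic) off $W$ is zero (resp.\ algebraic). Zariski locally on $T'$, we may take $h$ to be a function, and $I$ contains a nonzerodivisor $g$. It stays a nonzerodivisor in the analytic local rings. If $h$ is zero where $g\neq0$, each germ of $h$ is killed by a power of $g$, so $h=0$. If $h=b/g^r$ where $g\ne0$, with $b$ regular, it follows that $b=g^rh$. Then $g^r$ divides $b$ algebraically, by faithfulness, and $h$ is regular.
\end{proof}

\begin{lemma}\label{boundary}
Let $G$ be a scheme, $D\subset G$ a locally principal closed subscheme, and $N$ a line bundle on $G$. Let $s$ be an algebraic section of $N$ over $G\smallsetminus D$ whose values, in local frames of $N$, tend to zero along $D$. Then some power $s^r$ extends to a section of $N^r$ over $G$ that vanishes at every point of $D$.
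\end{lemma}

\begin{proof}
Take an affine chart $\Spec B$ on which $N$ is trivial and $D$ is defined by $z$, so that $s\in B[1/z]$. On the normalization of the reduced closure of $\{z\neq0\}$, the function $s$ is locally bounded, hence regular, and it vanishes wherever $z$ does. So $v=s^a/z$ is regular there for some $a\geq1$. Thus $v\in B[1/z]$ is integral over $B$ modulo nilpotents, and therefore integral over $B$. As $B[v]$ is a finite $B$-module, there is $c$ such that $s^{ar}=z^rv^r$ lies in the image of $z^{r-c}B$ for all $r\geq c$.

By Artin--Rees, some positive power $I_D^i$ has no nonzero sections supported on $D$. We have shown that a sufficiently divisible power $s^r$ extends to a section of $I_D^iN^r$ on each of finitely many charts covering $G$. These extensions are unique, so they glue.
\end{proof}

\subsection{An affine criterion}

\begin{defn}
Let $T$ be a scheme. A proper holomorphic map $f:T^\an\to M$ \emph{has algebraic image} if its image $Y$ is the analytification of a scheme in such a way that $T\to Y$ is algebraic.
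\end{defn}

We denote this scheme by $Y$ as well. The morphism $T\to Y$ is then proper and dominant. So a subset of $Y$ is Zariski open exactly when its preimage is, and by Lemma \ref{sections}(1) a holomorphic function on such a subset is regular exactly when its pullback is. The algebraic structure is therefore unique, and we have two formal properties.
\begin{enumerate}[label=(I\arabic*)]
\item\label{local} Suppose $Y$ is covered by open sets $Y_i$ with Zariski open preimages, and each $f^{-1}(Y_i)\to Y_i$ has algebraic image. Then $f$ has algebraic image, since the structures on the $Y_i$ glue.
\item\label{closed} If $f$ has algebraic image, then so does its restriction to a closed subscheme, and the image of the restriction is a closed subscheme of $Y$.
\end{enumerate}

\begin{prop}\label{affine}
Let $U$ be a quasi-projective scheme and $f:U^\an\to Y$ a proper holomorphic map with image $Y$. Let $g$ be a regular function which, on each connected component of $U$, is either zero or a nonzerodivisor in every local ring. Let $E_k\subset U$ be the subscheme defined by $g^k$, and $Z_k\subset Y$ its image. Assume:
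\begin{enumerate}[label=\textup{(\alph*)}]
\item $U_g$ is affine, and $f$ maps it isomorphically onto $Y\smallsetminus Z_1$;
\item for every $k\geq1$, the map $f|_{E_k}$ has algebraic image and $Z_k$ is affine;
\item for every $k\geq1$, the pullback to $E_k$ of any regular function on $Z_k$ extends to a regular function on $U$.
\end{enumerate}
Then $f$ has algebraic image, $Y$ is affine, and $g^kf_*\O_{U^\an}\subset\O_Y$ for some $k$.
\end{prop}

\begin{proof}
Let $B$ and $C_k$ be the rings of regular functions on $U$ and $Z_k$. The sheaves $\O_Y$ and $\O_{Z_k}$ are the analytic ones.

\step{1}{The ring $B$ is of finite type and $U\to\Spec B$ is proper}
We have $\O(U_g)=B[1/g]$. By (a) and (c) we can choose $b_1=g,b_2,\dots,b_N\in B$ which generate $B[1/g]$ together with $1/g$, and which include extensions of generators of $C_1$. The map $b:U\to\A^N$ is then a closed immersion over $\{x_1\neq0\}$, and its restriction to $E_1$ is proper. Extend $b$ to a projective morphism $\bar U\to\A^N$, with $U$ open and dense in $\bar U$. Then $U_g$ is closed and dense in $\bar U_g$, hence equal to it, and $E_1$ is closed in $\bar U$. So the zero set of $g$ in $\bar U$ is the disjoint union of the closed sets $E_1$ and $\partial=\bar U\smallsetminus U$.

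Let $p:\bar U\to\bar U{}'$ be the Stein factorization. Here $\bar U{}'$ is finite over $\A^N$, so it is affine. As $p$ is surjective with connected fibers, the zero set of $g$ in $\bar U{}'$ is the disjoint union of $p(E_1)$ and $p(\partial)$, and $U$ is the preimage of $U'=\bar U{}'\smallsetminus p(\partial)$. The closed set $p(\partial)$ is locally the zero set of a single function, so $U'$ is affine. Since $p_*\O_U=\O_{U'}$, we get $U'=\Spec B$.

\step{2}{Reduction to a finite map}
The map $f$ is constant on the fibers of $b$, hence on those of $p:U\to U'$. Since $p_*\O_{U^\an}=\O_{U'^\an}$, we can write $f=f'\circ p^\an$ with $f'$ proper and holomorphic. The fibers of $f'$ are compact analytic subsets of an affine scheme, so $f'$ is finite. It satisfies (a), because $U'_g=U_g$.

Let $E_k'=\Spec B/g^kB$. The assumption on $g$ and (c) give inclusions
\[C_k\subset B/g^kB\subset\O(E_k),\]
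hence dominant morphisms $E_k\to E_k'\to Z_k$. The first is proper. The second agrees with $f'|_{E_k'}$ after composition with the first, so it equals $f'|_{E'_k}$. Thus $f'$ satisfies (b), with the same $Z_k$. We replace $f$ by $f'$. Now $U=\Spec B$ and $f$ is finite, and from here on we use only (a) and (b).

\step{3}{The conductor bound}
Put $\cB=f_*\O_{U^\an}\supset\O_Y$ and
\[\Sigma_k=\{y\in Y: g^k\cB_y\not\subset\O_{Y,y}\}.\]
By (a), these sets form a decreasing sequence in $|Z_1|$. Their intersection is empty. Indeed, the annihilator $\mathfrak c$ of the coherent sheaf $\cB/\O_Y$ has its zeros in $Z_1$, and $g$ vanishes at the points of $f^{-1}(Z_1)$. So for each $y$ some power of $g$ lies in $\mathfrak c\cB_y\subset\O_{Y,y}$, by the analytic Nullstellensatz. It now suffices to show that each $\Sigma_k$ is Zariski closed in $Z_1$, for then $\Sigma_k=\emptyset$ for large $k$.

Let $J=g^k\cB_y$. We claim that
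\[J\subset\O_{Y,y}\quad\Longleftrightarrow\quad J\subset\O_{Y,y}+J^2.\]
Suppose the right side holds. Then $J=\mathfrak a+J^2$ with $\mathfrak a=J\cap\O_{Y,y}$, so $J^i\subset\mathfrak a^i+J^{i+1}$ for all $i\geq1$. Hence $J\subset\O_{Y,y}+J^i$ for all $i$. We just saw that $J^i\subset\O_{Y,y}$ for large $i$, and the claim follows.

Thus $\Sigma_k$ is the support of the image of $g^k\cB$ in $(\cB/g^{2k}\cB)/\O_{Z_{2k}}$. By (b), this sheaf is the analytification of a finite $C_{2k}$-module, namely the image of $g^kB$ in $(B/g^{2k}B)/C_{2k}$. So $\Sigma_k$ is Zariski closed in $Z_{2k}$, which has the same Zariski topology as $Z_1$ by \ref{closed}.

\step{4}{Pinching}
Fix $k$ with $g^k\cB\subset\O_Y$, and let $A\subset B$ be the preimage of $C_k\subset B/g^kB$. As $B/A$ is a finite $C_k$-module, $B$ is finite over $A$. By the Artin--Tate lemma, $A$ is of finite type. Consider the finite map $q:U\to\Spec A$. The common ideal $g^kB$ of $A$ and $B$ defines $Z_k$ in $\Spec A$. Over $Z_k$ the map $q$ is $E_k\to Z_k$, and elsewhere it is an isomorphism. So the proper surjections $q^\an$ and $f$ have the same fibers, and this identifies $(\Spec A)^\an$ with $Y$ as topological spaces. The structure sheaves of both are then the kernel of
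\[\cB\longrightarrow(\cB/g^k\cB)/\O_{Z_k}.\]
For $\Spec A$ this holds by exactness of analytification. For $Y$ it holds because $\O_Y$ contains $g^k\cB$ and maps onto $\O_{Z_k}$. Hence $Y=(\Spec A)^\an$ and $f=q^\an$.
\end{proof}

\section{Thickened period maps}\label{sectthick}

In this section and in \S\ref{sectinduction}, the group $\Gamma$ is neat. The source of a period map is smooth and quasi-projective, possibly with components of different dimensions.

\subsection{Results from Hodge theory}

A period map on $X$ gives a polarized integral variation of Hodge structures $(\mathbb V,\cV,\nabla,F^\bullet)$. We write $X=\bar X\smallsetminus D$, with $\bar X$ smooth projective and $D$ a simple normal crossing divisor, and we let $z$ be a local equation of $D$. The Hodge norm is denoted by $|\cdot|$.

\begin{thm}\label{classical}
Let $\phi$ be a period map on $X=\bar X\smallsetminus D$.
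\begin{enumerate}
\item The local monodromy along $D$ is unipotent, and $F^\bullet$ extends to a filtration by subbundles of Deligne's canonical extension $\bar\cV$. In particular $(\cV,\nabla,F^\bullet)$ is algebraic and $\nabla$ has regular singularities \cite{Deligne}, \cite[4.5, 4.12, 4.13]{Schmid}.
\item The map $\phi$ extends to a proper period map on the complement of those components of $D$ that have nontrivial monodromy \cite[9.5, 9.6, 9.10, 9.11]{G2}.
\item The Hodge metric on $\phi^*L$ has semipositive curvature, which is positive wherever $\phi$ is an immersion \cite[7.15]{G2}.
\item Near a point of $D$, the Hodge norm of a local section of $\bar\cV$ is $O(|\log|z||^N)$ for some $N$ \cite[Theorem 5.21]{CKS}.
\end{enumerate}
\end{thm}

\begin{thm}[Cattani--Deligne--Kaplan {\cite[Theorem 1.1]{CDK}}]\label{cdk}
Consider an integral variation of Hodge structures of weight $0$ with polarization $Q$ on a smooth variety $S$, and fix $c$. The space of pairs $(s,u)$, where $u$ is an integral class of type $(0,0)$ at $s\in S$ with $Q(u,u)\leq c$, is an algebraic variety finite over $S$.
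\end{thm}

Let $\bar L=\bigotimes_p\det F^p\bar\cV$. We recall how its standard properties follow from Theorem \ref{classical}.

\begin{lemma}\label{positive}
Near a point of $D$, a local frame $e$ of $\bar L$ satisfies $c\leq|e|\leq C|\log|z||^N$ for some positive constants $c,C,N$. The bundle $\bar L$ is nef. It is big if $X$ is connected and $\phi$ is an immersion at some point.
\end{lemma}

\begin{proof}
The bundle $\bar L$ is a subbundle of the canonical extension of $\bigotimes_p\bigwedge^{\rk F^p}\cV$. Applying Theorem \ref{classical}(4) to this variation and its dual gives $|e|^{\pm1}=O(|\log|z||^N)$. The function $\rho=-\log|e|$ is plurisubharmonic off $D$. For $\epsilon>0$ the function $\rho+\epsilon\log|z|$ tends to $-\infty$ along $D$, so it is plurisubharmonic on a whole coordinate polydisk. It is therefore bounded by its maximum on the distinguished boundary, which misses $D$. Letting $\epsilon\to0$ shows that $\rho$ is bounded above, that is, $|e|\geq c$.

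The Hodge metric thus extends to a singular metric on $\bar L$ with positive curvature current. Its Lelong numbers vanish, since $\rho-\epsilon\log|z|$ is bounded below for every $\epsilon>0$. A line bundle with such a metric is nef \cite[Corollary 6.4]{Demailly}, and it is big if the curvature is smooth and positive on some open set \cite[Theorem 1.2]{Boucksom}.
\end{proof}

\subsection{Period images}

\begin{lemma}\label{relation}
For period maps $\phi,\phi'$ on $X,X'$, the set $\{(x,x'):\phi(x)=\phi'(x')\}$ is Zariski closed in $X\times X'$.
\end{lemma}

\begin{proof}
The variation $\Hom(\mathbb V,\mathbb V')$ on $X\times X'$ has weight $0$. It is polarized by a multiple of $\tr(u^\dagger v)$, where $\dagger$ is the adjoint for $Q$, so all isometries have the same norm. We have $\phi(x)=\phi'(x')$ exactly when there is a Hodge class at $(x,x')$ that belongs to $\Gamma$ in the trivializations given by local lifts of $\phi$ and $\phi'$. Belonging to $\Gamma$ is a locally constant condition, independent of the lifts. So our set is the image of a union of connected components of the variety in Theorem \ref{cdk}.
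\end{proof}

By a \emph{period image} we mean the set-theoretic image of a proper period map. It is a closed analytic subset of $\Gamma\backslash\Omega$. A finite union of period images is a period image. By resolution of singularities, so is the image of a Zariski closed set under a proper period map. By Lemma \ref{relation}, the preimage of a period image under any period map is Zariski closed, being the image of a Zariski closed set under a proper projection. In particular, \emph{period images satisfy the descending chain condition}.

\begin{lemma}\label{generic}
Let $Y$ be a nonempty period image. There are a period image $Z\subsetneq Y$ and a proper period map $\psi$ with connected source and values in $Y$, such that $Y\smallsetminus Z$ is smooth and $\psi$ is an isomorphism over $Y\smallsetminus Z$.
\end{lemma}

\begin{proof}
Write $Y=Y_1\cup Y_2$, where $Y_1$ is the image of a proper period map $\phi$ on a connected $X$, and $Y_2$ is a period image not containing $Y_1$. Let $n$ be the dimension of the irreducible analytic set $Y_1$. Replacing $X$ by a resolution of an $n$-dimensional irreducible closed subvariety on which $\phi$ is somewhere an immersion, we may assume $\dim X=n$.

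Let $R\subset X\times X$ be the relation of Lemma \ref{relation}. The locus where $\phi$ is not an immersion is Zariski closed, since $d\phi$ is computed from $\nabla$ and $F^\bullet$. Let $\Sigma\subsetneq X$ be the union of this locus, of $\phi^{-1}(Y_2)$, and of the first projections of those components of $R$ that have dimension less than $n$. Put
\[Z=Y_2\cup\phi(\Sigma),\qquad Y^\circ=Y\smallsetminus Z=Y_1\smallsetminus\phi(\Sigma),\qquad X^\circ=\phi^{-1}(Y^\circ).\]
The set $Y^\circ$ is nonempty because $\dim\phi(\Sigma)<n$. If $x,x'\in X^\circ$ have the same image, then $R$ has dimension at least $n$ at $(x,x')$. So the two smooth $n$-dimensional branches of $Y^\circ$ defined by $x$ and $x'$ coincide. By properness, $Y^\circ$ is a manifold and $X^\circ\to Y^\circ$ is a finite covering, say of degree $d$.

The map $X^\circ\to\Sym^dX^\circ$, $x\mapsto\phi^{-1}(\phi(x))$, is algebraic, because $R$ is finite \'etale over $X^\circ$. It factors through a closed holomorphic embedding of $Y^\circ$. This makes $Y^\circ$ a smooth connected quasi-projective variety, and its inclusion in $\Gamma\backslash\Omega$ is a period map. Let $\psi$ be the proper extension given by Theorem \ref{classical}(2). It retracts $\psi^{-1}(Y^\circ)$ continuously onto the dense subset $Y^\circ$, so $\psi^{-1}(Y^\circ)=Y^\circ$.
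\end{proof}

\subsection{The flag bundle}

Let $\Fl$ be the variety of all filtrations of $V_\C$ with the same dimensions as the Hodge filtration. The unitary group of the hermitian form $i^wQ(u,\bar v)$ has an open orbit $\Omega^+\subset\Fl$ with compact stabilizers, which contains $\Omega$ as a closed submanifold. Hence $\Gamma$ acts freely and properly discontinuously on $\Omega^+$, and
\[M=\Gamma\backslash\Omega^+\]
is a complex manifold containing $\Gamma\backslash\Omega$ as a closed submanifold. The formula for $L$ defines a line bundle on $M$.

Let $\phi$ be a period map on $X$. Let $P_X\to X$ and $\bar P_X\to\bar X$ be the flag bundles of $\cV$ and $\bar\cV$, with fiber $\Fl$. They are algebraic, and the Hodge filtration embeds $\bar X$ in $\bar P_X$ as a section. The tautological flag defines an algebraic line bundle $\bigotimes_p\det F^p$ on $\bar P_X$. It extends $\bar L$, and we denote it by $\bar L$ too.

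A local lift of $\phi$ trivializes $\cV$, and so gives a projection from an open subset of $P_X^\an$ to $\Fl$. Modulo $\Gamma$, these projections patch to a holomorphic submersion
\[\Phi:P_X^+\longrightarrow M,\]
where $P_X^+$ is the open neighborhood of $X^\an$ on which they take values in $\Omega^+$. We have $\Phi|_X=\phi$ and $\Phi^*L=\bar L|_{P_X^+}$. The kernel of $d\Phi$ is the restriction of an algebraic subbundle of the tangent bundle of $P_X$, namely the distribution defined by $\nabla$.

\begin{defn}
A \emph{thickened period map} is a map $f=\Phi|_T:T^\an\to M$, where $\phi$ is a proper period map on $X$ and $T\subset P_X$ is a closed subscheme whose support lies in $X$.
\end{defn}

Such a map is proper, the support of its image is a period image, and $f^*L$ has the algebraic structure $\bar L|_T$. Disjoint unions of thickened period maps, and their restrictions to closed subschemes, are again thickened period maps.

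\begin{lemma}\label{slice}
Suppose $X$ is connected and $\phi$ embeds a dense Zariski open subset of $X$ as a locally closed submanifold. Then there is a smooth locally closed subvariety $S\subset P_X$, meeting $X$ in a dense Zariski open set $X^\circ$, such that for every $k$ the map $\Phi$ identifies the $k$-th infinitesimal neighborhood of $X^\circ$ in $S$ with that of $\phi(X^\circ)$ in $M$.
\end{lemma}

\begin{proof}
At a point $x$ of the given open set, $\ker d\Phi_x$ meets $T_xX$ trivially. So there are regular functions on $P_X$ near $x$ that vanish on $X$ and whose differentials restrict to a basis of $(\ker d\Phi_x)^\vee$. On a Zariski neighborhood of $x$, the differentials still give a frame of the dual of the distribution defined by $\nabla$. Shrink the neighborhood so that it meets $X$ inside the given open set, and let $S$ be the common zero locus of the functions in it. Then $S$ is smooth and $\Phi|_S$ is a local isomorphism along $X^\circ$.
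\end{proof}

The next two lemmas show that thickened period maps into these neighborhoods are algebraic.

\begin{lemma}\label{flat}
Let $(\cE,\nabla)$ be an algebraic flat bundle with regular singularities on a smooth variety $X$, and $p:T\to X$ a morphism from a scheme. Let $u$ be a holomorphic section of $p^*\cE$ which is locally the pullback of a flat section. Then $u$ is algebraic.
\end{lemma}

\begin{proof}
By Lemma \ref{sections}(2) and Noetherian induction, it is enough to prove this on some nonempty Zariski open subset of $T$. So we may assume that $T$ is affine, that $T_\red$ is smooth, and that $X$ has \'etale coordinates $x=(x_1,\dots,x_n)$. The restriction $u_0$ of $u$ to $T_\red$ is a flat section of a connection with regular singularities, so it is algebraic \cite[II.5.9]{Deligne}. By smoothness there is a retraction $r:T\to T_\red$; put $p_0=p\circ r$. Taylor's formula
\[p^*v\longmapsto\sum_\alpha\frac{(p^*x-p_0^*x)^\alpha}{\alpha!}\,p_0^*\big(\nabla^\alpha_{\partial/\partial x}v\big)\]
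is a finite sum, and defines an algebraic homomorphism $p^*\cE\to p_0^*\cE$. It sends $p^*v$ to $p_0^*v$ whenever $v$ is flat. So it is an isomorphism, and it sends $u$ to the algebraic section $r^*u_0$.
\end{proof}

\begin{lemma}\label{compare}
Let $\phi,\phi'$ be period maps on $X,X'$, and let $T\subset P_X$ and $T'\subset P_{X'}$ be locally closed subschemes supported in $X$ and $X'$. Suppose that $\Phi'$ embeds $T'^\an$ as a locally closed subspace of $M$, and that $\Phi|_T=\Phi'\circ h$ for a holomorphic map $h:T^\an\to T'^\an$. Then $h$ is algebraic, and so is the induced isomorphism $h^*(\bar L|_{T'})\cong\bar L|_T$.
\end{lemma}

\begin{proof}
The graph of $h$ is $T^\an\times_MT'^\an$. Its support is Zariski closed in $T\times T'$ by Lemma \ref{relation}. Being isomorphic to $T^\an$, the graph lies in some infinitesimal neighborhood $R\subset T\times T'$ of its support.

At a point $(x,x')$ of $R$, choose local lifts of $\phi$ and $\phi'$ that take the same value at $x$ and $x'$. They trivialize $\mathbb V$ and $\mathbb V'$, and so identify them near $(x,x')$. Because $\Gamma$ acts freely and properly discontinuously, these identifications patch along $R$. They give an isomorphism $u$ between the pullbacks of $\cV$ and $\cV'$ to $R$, which is algebraic by Lemma \ref{flat} applied to $R\to X\times X'$. In the chosen trivializations, $\Phi$ and $\Phi'$ lift to the projections to $\Fl$. So the graph of $h$ is the subscheme of $R$ on which $u$ carries the first tautological flag to the second. This is an algebraic condition, and the isomorphism of line bundles is induced by $u$.
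\end{proof}

\section{Proof of the main theorems}\label{sectproof}

\subsection{The induction}\label{sectinduction}

\begin{defn}
Let $f:T^\an\to M$ be a thickened period map with image $Y$. A \emph{cusp form} for $f$ of weight $m\geq1$ is a holomorphic section $s$ of $L^m|_Y$ such that $f^*s$ is algebraic and $\{y\in Y:|s(y)|\geq\epsilon\}$ is compact for every $\epsilon>0$.
\end{defn}

\begin{thm}\label{induction}
Every thickened period map $f:T^\an\to M$ has algebraic image $Y$, and $Y$ is covered by affine open sets of the form $Y_s$, with $s$ a cusp form for $f$.
\end{thm}

\begin{proof}
We may suppose $Y\neq\emptyset$. By the descending chain condition, we may assume the theorem for all thickened period maps whose image is supported on a proper subset of $|Y|$.

\step{1}{Choice of a divisor}
Apply Lemma \ref{generic} to $|Y|$. We get $Z\subsetneq|Y|$ and a proper period map $\psi$ on a connected $X=\bar X\smallsetminus D$. Apply Lemma \ref{slice} to $\psi$ to get $X^\circ\subset S\subset P_X$, with $X^\circ$ disjoint from $\psi^{-1}(Z)$. Choose an effective ample divisor $H$ on $\bar X$ whose support contains $\bar X\smallsetminus X^\circ$. As $\bar L$ is big on $\bar X$, Kodaira's lemma \cite[2.2.6]{Laz} gives $n\geq1$ and a section $\sigma\in H^0(\bar X,\bar L^n)$ with divisor $2H+H'$, where $H'\geq0$. Put $G=H+H'$. (If $X$ is a point, all these divisors are zero.) Then
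\[D\leq G\leq\operatorname{div}\sigma\leq2G,\qquad \bar X\smallsetminus G\text{ is affine},\qquad \bar L^n(-G)\text{ is ample on }\bar X.\]
Shrink $S$ so that $X^\circ=\bar X\smallsetminus G$, and replace $Z$ by $Z\cup\psi(G\cap X)$. Then $Z\subsetneq|Y|$ is a period image, $\psi^{-1}(Z)=G\cap X$ as sets, and $\psi$ maps $X^\circ$ isomorphically onto the manifold $|Y|\smallsetminus Z$.

\step{2}{Replacing $T$ by a model}
Choose $k$ such that the $(k+1)$-st power of the nilradical of $\O_T$ is zero. Let $T_1^\circ$ be the $k$-th infinitesimal neighborhood of $X^\circ$ in $S$, and let $T_1$ and $\bar T_1$ be its scheme-theoretic closures in $P_X$ and $\bar P_X$. The scheme $T_1^\circ$ is affine. The scheme $\bar T_1$ is projective, has reduction $\bar X$, and has no embedded points. Let $T_2\subset T$ be the subscheme with support $f^{-1}(Z)$ given by Lemma \ref{sections}(2). We obtain a thickened period map $f'$ on $T_1\sqcup T_2$, whose image $Y'$ has support $|Y|$. We claim that the theorem for $f'$ implies the theorem for $f$.

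By the choice of $k$, the map $f$ sends $T\smallsetminus T_2$ into the $k$-th infinitesimal neighborhood of $|Y|\smallsetminus Z$. So there it factors through a map $T\smallsetminus T_2\to T_1^\circ$. By Lemma \ref{compare}, this map is algebraic and respects the algebraic structures on $L$. Now we apply Lemma \ref{sections}(2) three times. A local function on $M$ that vanishes on $Y'$ pulls back to zero on $T$, so $Y\subset Y'$. A cusp form $s$ for $f'$ has algebraic pullback to $T$, so $s|_Y$ is a cusp form for $f$ and $f^{-1}(Y'_s)$ is Zariski open. Finally, regular functions on $Y'_s$ pull back to regular functions. Hence $T\to Y'$ is algebraic, its image $Y$ is a closed subscheme of $Y'$, and the claim follows.

We may therefore assume that $T=T_1\sqcup T_2$. In particular, $f$ maps $T_1^\circ=T\smallsetminus f^{-1}(Z)$ isomorphically onto $Y\smallsetminus Z$.

\step{3}{Lifting cusp forms}
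Let $\pi:\bar T_1\to\bar X$ be the projection, and let $G_j$ be the Cartier divisor $\pi^*(jG)$ on $\bar T_1$. On $\bar T_1$ the bundle $\bar L$ is nef and $\bar L^n(-G_1)$ is ample, as both properties can be checked on $\bar X$. Fujita's vanishing theorem \cite[1.4.35]{Laz} says that for an ample line bundle $\mathcal A$ on a projective scheme there is $j_0$ with $H^1(\mathcal A^j\otimes\mathcal N)=0$ for all $j\geq j_0$ and all nef line bundles $\mathcal N$. We apply it to $\bar L^m(-G_j)=(\bar L^n(-G_1))^j\otimes\bar L^{m-jn}$, and find $j_0\geq1$ such that
\begin{equation}\label{fujita}
H^0(\bar T_1,\bar L^m)\longrightarrow H^0(G_j,\bar L^m)\quad\text{is surjective for }j\geq j_0,\ m\geq jn.
\end{equation}

Put $W_j=(G_j\cap T_1)\sqcup T_2\subset T$, and let $Y_j$ be its image. Since $|Y_j|=Z$, the theorem holds for every $f|_{W_j}$. Fix $j\geq j_0$, and let $s$ be a cusp form for $f|_{W_j}$ with $(Y_j)_s$ affine. Because $\psi$ is proper, the Hodge norm of $f^*s$ on $G_j\cap T_1$ tends to zero along $D$. By the lower bound in Lemma \ref{positive}, so do its values in local frames. By Lemma \ref{boundary}, after replacing $s$ by a power, $f^*s$ extends from $G_j\cap T_1$ to $G_j$ and vanishes at the points of $D$. We may also assume that the weight $m$ of $s$ is at least $jn$. Then \eqref{fujita} extends this section further, to $t_1\in H^0(\bar T_1,\bar L^m)$.

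Let $t$ be the section on $T$ that equals $t_1$ on $T_1$ and $f^*s$ on $T_2$. We call $t$ a \emph{lift} of $s$. It restricts to $f^*s$ on $W_j$, and $t_1$ vanishes at every point of $D$.

\step{4}{A lift defines an affine chart}
Let $U=T_t$, so that $U\cap T_1=(\bar T_1)_{t_1}$. Over $Z$, the set $U$ is the preimage of $(Y_j)_s$, and over the complement of $Z$ the map $f$ is injective. So $U=f^{-1}(f(U))$, the set $f(U)$ is open in $Y$, and $U^\an\to f(U)$ is proper. Define a regular function $g$ on $U$ by
\[g=\pi^*\big(\sigma^m/(t_1|_{\bar X})^n\big)\ \text{ on }U\cap T_1,\qquad g=0\ \text{ on }U\cap T_2.\]
On $U\cap T_1$ it is a nonzerodivisor. Since $G\leq\operatorname{div}\sigma\leq2G$, the subscheme $E_k$ defined by $g^k$ satisfies
\begin{equation}\label{sandwich}
W_{km}\cap U\subset E_k\subset W_{2km}\cap U.
\end{equation}

We check the hypotheses of Proposition \ref{affine}. Condition (a) holds because $U_g=(T_1^\circ)_t$. For (b) and (c), fix $k$ and take $i\geq\max(j,2km)$. The image of $W_i\cap U$ is an open subscheme $Y_i^\circ$ of $Y_i$. It is affine, since by \ref{closed} it is a nilpotent thickening of $(Y_j)_s$. By \ref{closed} and \eqref{sandwich}, the map $f|_{E_k}$ has algebraic image, and this image $Z_k$ is a closed subscheme of $Y_i^\circ$. This proves (b).

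A regular function on $Z_k$ extends to $Y_i^\circ$. So for (c) it suffices to extend a regular function $c$ on $W_i\cap U$ to $U$. There is nothing to do on $U\cap T_2$. The rest of $W_i\cap U$ is $(G_i)_{t_1}$. For large $r$, the section $t_1^rc$ extends from there to $G_i$, and then to $\bar T_1$ by \eqref{fujita}. Dividing by $t_1^r$ gives the required extension.

We conclude that $f|_U$ has algebraic image, that $f(U)$ is affine, and that $g^kf_*\O_{U^\an}\subset\O_{f(U)}$ for some $k$.

\step{5}{Lifts descend}
Carry out Steps 3 and 4 with $j=j_0$, for finitely many $s$ such that the sets $(Y_{j_0})_s$ cover $Z$. The resulting open sets $f(U)$ cover $Z$, and $f$ is an isomorphism over $Y\smallsetminus Z$. By the conductor bounds and \eqref{sandwich}, there is $l\geq j_0$ such that the ideal $I_{W_l}\subset\O_{T^\an}$ satisfies
\begin{equation}\label{conductor}
f_*I_{W_l}\subset\O_Y\quad\text{on all of }Y.
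\end{equation}

Now carry out Steps 3 and 4 with $j=l$. Let $t$ be a lift of $s$, and let $\tilde s$ be a local holomorphic extension of $s$ from $Y_l$ to $Y$. Then $t-f^*\tilde s$ vanishes on $W_l$. By \eqref{conductor}, $t$ is the pullback of a holomorphic section of $L^m|_Y$, which we also call $t$. Its Hodge norm tends to zero at infinity on $T_2$, because $s$ is a cusp form. The same holds on $T_1$, because $t_1$ vanishes along $D$ and the metric grows at most logarithmically (Lemma \ref{positive}). So $t$ is a cusp form for $f$. By Step 4, $f$ has affine algebraic image over $Y_t=f(U)$, and as $s$ varies these sets cover $Z$.

It remains to cover $Y\smallsetminus Z$. Take $r\geq l$ so large that $\bar L^{rn}(-G_r)$ is globally generated on $\bar T_1$. Regard a section of this bundle as a section of $\bar L^{rn}$, and extend it by zero on $T_2$. The result $t$ vanishes on $W_l$ and along $D$, so it descends to a cusp form as before. The sets $Y_t\cong(T_1^\circ)_t$ are affine and cover $Y\smallsetminus Z$. The theorem now follows from \ref{local}.
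\end{proof}

\begin{cor}\label{ample}
In Theorem \ref{induction}, some power $L^m|_Y$ is the analytification of an ample line bundle on $Y$. The cusp forms of weight $m$ are algebraic sections of this bundle, and they generate it.
\end{cor}

\begin{proof}
Choose finitely many cusp forms $s_i$ such that the $Y_{s_i}$ are affine and cover $Y$. Taking powers, we may assume that they have the same weight $m$. For any cusp form $s$ of weight $m$, the function $s/s_i$ is regular on $Y_{s_i}$ by Lemma \ref{sections}(1). So the frames $s_i$ define an algebraic structure on $L^m|_Y$ for which all such $s$ are algebraic. The bundle is ample because the $Y_{s_i}$ are affine.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\Gamma$, $X$ and $\phi$ be as in the theorem. We will use the following remark three times.
\begin{itemize}
\item[$(*)$] Let $a:W\to Y$ and $b:W\to Y'$ be morphisms of reduced algebraic spaces, with $a$ dominant. Then any holomorphic map $v:Y^\an\to Y'^\an$ with $v\circ a^\an=b^\an$ is algebraic.
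\end{itemize}
Indeed, the graph of $v$ is the closure of the constructible set $(a,b)(W)$.

\step{1}{Passing to a neat group}
Let $\Gamma'\subset\Gamma$ be the neat normal subgroup that acts trivially on $V_\Z/3V_\Z$, and put $K=\Gamma/\Gamma'$. Choose a dense open $X_0\subset X$ that is a smooth affine scheme \cite[Tag 06NH]{Stacks}. On a connected open subset of $X_0^\an$, two lifts of $\phi$ to $\Gamma'\backslash\Omega$ differ by an element of $K$, by the identity theorem. So the germs of lifts form a finite covering $X_1\to X_0$ with an action of $K$, and both the covering and the action are algebraic. The tautological lift $\phi_1:X_1^\an\to\Gamma'\backslash\Omega$ is a $K$-equivariant period map.

By Theorem \ref{classical}(2), $\phi_1$ extends to a proper period map. This is in particular a thickened period map, and its image $Y_1$ is the reduced closure of $\phi_1(X_1^\an)$. By Theorem \ref{induction} and Corollary \ref{ample}, $Y_1$ is a scheme, $X_1\to Y_1$ is algebraic and dominant, and some $L^m|_{Y_1}$ is algebraic, ample and generated by cusp forms.

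\step{2}{Taking the quotient}
The group $K$ preserves $Y_1$, and it acts algebraically by $(*)$. It also preserves the space of cusp forms of weight $m$. Indeed, the norm of a translate of a cusp form tends to zero at infinity. By the lower bound in Lemma \ref{positive}, its pullback extends holomorphically to a section of $\bar L^m$ on the projective variety $\bar X_1$, and so is algebraic. Hence the action of $K$ on $L^m|_{Y_1}$ is algebraic.

Let $Y=K\backslash Y_1$, a reduced scheme. Taking $K$-invariants is exact and commutes with analytification. So the closed immersion $Y_1^\an\to\Gamma'\backslash\Omega$ induces a closed immersion $\iota:Y^\an\to\Gamma\backslash\Omega$. Stabilizers act trivially on the fibers of $L^{m|K|}$, so this bundle descends to an algebraic line bundle on $Y$ with analytification $\iota^*L^{m|K|}$. By ampleness, any $K$-orbit in $Y_1$ lies in an affine open set $(Y_1)_s$, where $s$ is an algebraic section of a power of $L^m$. The product $\prod_{\gamma\in K}\gamma^*s$ descends to $Y$, and its nonvanishing locus is the affine scheme $K\backslash\bigcap_\gamma\gamma(Y_1)_s$. These loci cover $Y$, so the descended bundle is ample.

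Since $X$ is reduced and $X_0$ is dense, $\phi$ factors through a holomorphic map $X^\an\to Y^\an$. This map is algebraic by $(*)$, applied to $X_1\to X$ and $X_1\to Y$. It is dominant because $X_1\to Y$ is. This proves (2) and the existence in (1).

\step{3}{Uniqueness}
Let $(Y',f',\iota')$ be another factorization as in (1). Both $\iota$ and $\iota'$ identify their sources with the reduced closure of $\phi(X^\an)$. So there is a unique analytic isomorphism $Y^\an\cong Y'^\an$ compatible with $\iota$ and $\iota'$. It carries $f$ to $f'$, and it is algebraic by $(*)$. \qed

\end{document}
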